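\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\stem}{stem}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\add}{add}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\MA}{\mathsf{MA}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\Hol}{\mathcal{H}(\mathbb{C})}
\newcommand{\cat}{{}^\frown}
\newcommand{\rest}{\mathord{\restriction}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
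\newtheorem{quest}[thm]{Question}

\title{Wetzel families and Lebesgue measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Wetzel families and universal sets for entire functions can be forced together with $2^{\aleph_0}=\aleph_2$ without adding a Cohen real. In our model the universal sets are exactly the sets of size $\aleph_1$ and full outer measure, and all of them are meager. This answers a question of Schilhan and Weinert. In the same model, any two sets of reals of size $\aleph_1$ and full outer measure are order isomorphic via an entire function, which is the measure analogue of a theorem of Burke. We also prove in $\ZFC$ that if $2^{\aleph_0}<\aleph_\omega$ and there is a Wetzel family, then $\mathfrak{d}=2^{\aleph_0}$. For continuum $\aleph_2$, these results determine exactly which cardinals of Cicho\'n's diagram must be large when there is a Wetzel family.
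\end{abstract}

\maketitle

\section{Introduction}

An entire function is determined by its values on any bounded infinite set, and yet there is much freedom in prescribing where it sends a countable set. St\"ackel \cite{Staeckel} knew in 1895 that any countable subset of the plane can be mapped into any dense one by a non-constant entire function. Barth and Schneider \cite{BS} showed that Cantor's isomorphism between two countable dense sets of reals can be taken to be the restriction of an entire function. How much of this freedom remains for uncountable sets is a matter of set theory.

One form of the question goes back to Wetzel. A family $\mathcal F$ of entire functions is a \emph{Wetzel family} if $\{f(z):f\in\mathcal F\}$ has smaller cardinality than $\mathcal F$ for each $z\in\CC$. Erd\H{o}s \cite{Erdos} built one from the continuum hypothesis and asked whether that assumption is needed. Kumar and Shelah \cite{KuSh} showed that there is none in the Cohen model, and that there can be one when $2^{\aleph_0}=\aleph_{\omega_1}$. Schilhan and Weinert \cite{SW} then obtained Wetzel families with every possible value of the continuum. Following a suggestion in \cite{KuSh}, they also studied the direct generalisation of St\"ackel's theorem. A set $Y\subseteq\CC$ of size less than $2^{\aleph_0}$ is \emph{universal} if each subset of $\CC$ of size less than $2^{\aleph_0}$ is mapped into $Y$ by some non-constant entire function. They proved that a universal set yields a Wetzel family, that $\MA+\neg\CH$ excludes universal sets, and that a non-meager universal set is consistent with $2^{\aleph_0}=\aleph_2$.

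A second form of the question starts from Baumgartner's theorem \cite{Baum} that all $\aleph_1$-dense sets of reals can be order isomorphic. In general the isomorphisms cannot even be $C^1$, cf.\ \cite{ARS,Kunen}, so one has to restrict the class of sets. Shelah \cite{Sh80} gave a model in which there are everywhere non-meager sets of reals of size $\aleph_1$ and all of them are isomorphic. Burke \cite{Burke} showed that these isomorphisms can be made entire, and his proof is the origin of the construction of a universal set in \cite{SW}.

All these forcing constructions add Cohen reals. In those of Burke and of Schilhan and Weinert, the values of the new function are themselves chosen Cohen generic over suitable models. One may therefore suspect that Baire category is an essential part of the phenomenon. Schilhan and Weinert ask in \cite[Question 8.2]{SW} whether, under $\neg\CH$, universal sets have to be non-meager, and in particular whether $\non(\mathcal M)=2^{\aleph_0}$ already rules them out.

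Our main result, Theorem~\ref{thm:main}, shows that Lebesgue measure can take the place of category in both forms of the question. It provides a model of $2^{\aleph_0}=\aleph_2$ in which the ground model numbers have full outer measure, so that no Cohen real is added. There a set of size $\aleph_1$ is universal if and only if it has full outer measure. Moreover every set of size $\aleph_1$ is meager, so both parts of the question of Schilhan and Weinert have a negative answer. Finally, any two sets of reals of size $\aleph_1$ and full outer measure are mapped onto each other by an entire function that is increasing on the real line.

While Cohen reals can be avoided, unbounded reals cannot. Theorem~\ref{thm:d} says, in $\ZFC$, that a Wetzel family implies $\mathfrak d=2^{\aleph_0}$ whenever $2^{\aleph_0}<\aleph_\omega$. It follows that for continuum $\aleph_2$, the cardinals of Cicho\'n's diagram which a Wetzel family forces to be large are precisely $\mathfrak d$ and the two above it. We also show that there is no Wetzel family in the random, Sacks, Miller, Laver or Mathias model.

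Theorem~\ref{thm:d} indicates the difficulty of the main result. Ros{\l}anowski and Shelah \cite{RS} obtained measure analogues of other consistency results about category by $\omega^\omega$-bounding forcing, and no such iteration can work here. Our conditions are infinitely branching trees. Each node carries finitely many values of the future function, together with a set that is positive for a Gaussian measure conditioned on these values. The measures at the successors of a node are typically singular to the measure at the node itself. We require that this cannot be detected by any randomised procedure which inspects finitely many values of the function outside a fixed countable set. The central point, Proposition~\ref{prop:countable}, is that countably many successors always suffice for this.

Section~\ref{sec:prelim} collects background material, including a preservation theorem for random reals. Section~\ref{sec:zfc} contains the $\ZFC$ results and is not needed for the forcing construction. In Section~\ref{sec:gauss} we set up the Gaussian measures, and in Section~\ref{sec:main} we define the forcing and prove the main theorem. Some open problems are listed at the end.

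\section{Preliminaries}\label{sec:prelim}

\subsection{Entire functions and measure}

We give the space $\Hol$ of entire functions the Polish topology of locally uniform convergence and write $\|f\|_n=\max_{|z|\le n}|f(z)|$. A subset of $\RR$ or $\CC$ has \emph{full outer measure} if it meets every Borel set of positive Lebesgue measure. We write $\nu$ for the usual measure on $2^\omega$, and $[\sigma]$ for the basic clopen set given by $\sigma\in2^{<\omega}$. For cardinal characteristics we follow \cite{BJ}.

\begin{prop}[{\cite[Lemma 3.2, Proposition 3.7]{SW}}]\label{prop:SW}
Wetzel families have size $2^{\aleph_0}$. If there is a universal set, then there is a Wetzel family.
\end{prop}

The following facts can be found in \cite[18.1, 18.10, 13.11, 19.1]{Kechris}. Spaces are Polish.
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} (Jankov--von Neumann) If the projection of a Borel relation is non-null for a $\sigma$-finite Borel measure, then the relation contains a Borel function with non-null Borel domain.
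\item\label{D2} (Luzin--Novikov) A Borel relation with countable sections is a countable union of Borel functions, all defined on its projection.
\item\label{D3} Countably many Borel functions on a Borel set become continuous in a suitable Polish topology on that set with the same Borel sets.
\item\label{D4} (Mycielski) If $X\ne\emptyset$ has no isolated points and $R\subseteq X^2$ is meager, then there is a Cantor set in $X$ no two distinct points of which are $R$-related.
\end{enumerate}

\subsection{Forcing}

Borel sets and functions are reinterpreted in forcing extensions, and we use $\mathbf{\Pi}^1_1$-absoluteness freely. A \emph{model} is a countable elementary submodel of $H(\chi)$, for large regular $\chi$, that contains the forcing under discussion. Random forcing $\BB$ consists of the $\nu$-positive Borel sets ordered by inclusion, and $\dot r$ names its generic real.

For $b=(p,\dot C)\in\PP*\dot\BB$, the \emph{shadow} $\sh(b)$ is the least ground model Borel set $D$, modulo null sets, such that $b\Vdash\dot r\in D$. If $b$ lies in a model $N$, we choose $\sh(b)\in N$.

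\begin{definition}\label{def:pres}
$\PP$ \emph{strongly preserves random reals} if for every model $N$, every $b=(p,\dot C)\in N\cap(\PP*\dot\BB)$ and every $r\in\sh(b)$ random over $N$, some $(N,\PP)$-generic $q\le p$ forces that $r\in\dot C$ and that $r$ is random over $N[\dot G]$.
\end{definition}

This is the ``strong preservation of generics'' of Kellner and Shelah \cite{KeSh}, in the case of the null ideal. Such a forcing is proper, and it does not make the ground model reals null, since a name for a null set can be put into $N$. It even forces that $\RR^V$ and $\CC^V$ have full outer measure, because the rational translates of a positive set cover almost everything.

Preservation theorems for such properties go back to \cite[XVIII, \S3]{PIF}, see also \cite{Tools,KeSh}. We include a proof of the version that we need.

\begin{lemma}\label{lem:chain}
Let $N$ be a model, $G$ be $\PP$-generic over $V$ and $r\in2^\omega$. Suppose that in $V[G]$ there is a decreasing sequence of conditions $b_n=(p_n,\dot C_n)\in N$ meeting every dense open subset of $\PP*\dot\BB$ in $N$, such that $p_n\in G$ for all $n$, and $r\in[\sigma]$ whenever $p_n\Vdash\dot C_n\subseteq[\sigma]$. Then $G$ is generic over $N$, $r\in\dot C_n[G]$ for all $n$, and $r$ is random over $N[G]$.
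\end{lemma}

\begin{proof}
The first assertion is clear. Put $C_n=\dot C_n[G]$. For every $j$, density gives $C_k\subseteq[r\rest j]$ for large $k$, so $r$ lies in the closure of every $C_k$. By density again, each $C_n$ contains the closure of some $C_k$, and each null Borel set in $N[G]$ is disjoint from some $C_n$.
\end{proof}

\begin{prop}\label{prop:iteration}
A countable support iteration of forcings that strongly preserve random reals strongly preserves random reals.
\end{prop}

\begin{proof}
Let $\alpha\le\beta$ and $b=(p,\dot C)\in\PP_\beta*\dot\BB$. If $p\rest\alpha\in G_\alpha$, let $\sh_\alpha(b)$ be the shadow of $b$ computed in $V[G_\alpha]$ for the quotient $\PP_\beta/G_\alpha$. Thus $\sh_\beta(b)=\dot C[G_\beta]$. Two properties follow directly from the definition.
\begin{enumerate}[label=(\alph*)]
\item If $\mathcal D\subseteq\PP_\beta*\dot\BB$ is dense, then modulo a null set $\sh_\alpha(b)$ is a countable union of sets $\sh_\alpha(b')$ with $b'\le b$, $b'\in\mathcal D$ and $b'\rest\alpha\in G_\alpha$.
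\item If $\alpha\le\gamma\le\beta$ and $\dot D$ is a $\PP_\gamma$-name for $\sh_\gamma(b)$, then $\sh_\alpha(b)=\sh_\alpha(p\rest\gamma,\dot D)$.
\end{enumerate}
Fix a model $N$ containing the iteration, and $r\in2^\omega$. Let $\alpha\le\beta$ be in $N$ and let $\dot b$ be a $\PP_\alpha$-name for an element of $N\cap(\PP_\beta*\dot\BB)$. Call $q\in\PP_\alpha$ \emph{good for $\dot b$} if it is $(N,\PP_\alpha)$-generic and forces that $\dot b\rest\alpha\in\dot G_\alpha$, that $r$ is random over $N[\dot G_\alpha]$ and that $r\in\sh_\alpha(\dot b)$. We show by induction on $\gamma\in N$ that whenever $\alpha\le\gamma\le\beta$ and $q\in\PP_\alpha$ is good for $\dot b$, some $q'\in\PP_\gamma$ with $q'\rest\alpha=q$ is good for $\dot b$. The case $\alpha=0$, $\gamma=\beta$ gives the proposition.

By (b) we may assume that $\alpha<\gamma=\beta$. If $\gamma=\delta+1$, first extend $q$ to $\PP_\delta$ by the inductive hypothesis. Then apply Definition~\ref{def:pres} in $V[G_\delta]$ to the last iterand and the model $N[G_\delta]$.

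If $\gamma$ is a limit, let $\alpha=\alpha_0<\alpha_1<\cdots$ be cofinal in $N\cap\gamma$, and list the dense open subsets of $\PP_\gamma*\dot\BB$ in $N$ as $\mathcal D_n$, $n\in\omega$. Put $q_0=q$ and $\dot b_0=\dot b$, and suppose that $q_n\in\PP_{\alpha_n}$ is good for $\dot b_n$. By (a), applied in $N[G_{\alpha_n}]$, there is a name $\dot b_{n+1}$ for an extension of $\dot b_n$ in $\mathcal D_n\cap N$ for which $q_n$ is still good. The inductive hypothesis gives $q_{n+1}\in\PP_{\alpha_{n+1}}$ good for $\dot b_{n+1}$ with $q_{n+1}\rest\alpha_n=q_n$. As in the usual proof of the preservation of properness, $q'=\bigcup_nq_n$ forces each $\dot b_n\rest\gamma$ into $\dot G_\gamma$, since its support is contained in $N$. If $b_n$ forces $\dot r\in[\sigma]$, then its shadows are almost contained in $[\sigma]$, and so $r\in[\sigma]$. By Lemma~\ref{lem:chain}, $q'$ is good for $\dot b$.
\end{proof}

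\section{Wetzel families and the dominating number}\label{sec:zfc}

\begin{lemma}\label{lem:inj}
Let $K\subseteq\Hol$ be compact, and suppose that $\{f(z):f\in K\}$ is finite for all $z$ in a dense set $D\subseteq\CC$. Then for comeager many $z$, the map $f\mapsto f(z)$ is injective on $K$.
\end{lemma}

\begin{proof}
The set $(K-K)\setminus\{0\}$ is a countable union of compact sets. Fix one of them, $L$. It suffices to show that every open disc $O_0$ contains a disc in which no member of $L$ has a zero.

Given $O_n$, pick $z_n\in D\cap O_n$ different from $z_0,\dots,z_{n-1}$. The members of $L$ are equicontinuous at $z_n$ and take only finitely many values there. Hence there is an open disc $O_{n+1}\subseteq O_n$ around $z_n$ in which no $h\in L$ with $h(z_n)\ne0$ has a zero. By the identity theorem, no $h\in L$ vanishes at all the $z_n$. By compactness there is $n$ such that no $h\in L$ vanishes at all of $z_0,\dots,z_n$. Then $O_{n+1}$ is as required.
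\end{proof}

\begin{thm}\label{thm:d}
Suppose that $2^{\aleph_0}$ is regular and that $([\kappa]^{\aleph_0},\subseteq)$ has cofinality less than $2^{\aleph_0}$ for every infinite $\kappa<2^{\aleph_0}$. If there is a Wetzel family, then $\mathfrak d=2^{\aleph_0}$.
\end{thm}

Both assumptions hold automatically when $2^{\aleph_0}<\aleph_\omega$.

\begin{proof}
Let $\mathcal F$ be a Wetzel family and $D=\{z_n:n\in\omega\}$ be dense in $\CC$. The members of $\mathcal F$ take fewer than $2^{\aleph_0}$ values on $D$ altogether. By the assumptions and Proposition~\ref{prop:SW}, continuum many of them map $D$ into a single countable set $\{y_k:k\in\omega\}$. Each of these lies in one of the sets
$$K_x=\{f\in\Hol:\forall n\ (\|f\|_n\le x(n)\wedge f(z_n)\in\{y_k:k\le x(n)\})\},\quad x\in\omega^\omega.$$
These sets increase with $x$. So if $\mathfrak d<2^{\aleph_0}$, then some $K_x$ contains continuum many members of $\mathcal F$. But $K_x$ is compact by Montel's theorem, and Lemma~\ref{lem:inj} gives a point at which all of them take different values.
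\end{proof}

Unbounded reals alone are not sufficient. Recall that an extension $W$ of $V$ has the \emph{Laver property} if for every sequence $\langle A_n:n\in\omega\rangle\in V$ of finite sets and every $x\in W\cap\prod_nA_n$, there is $\varphi\in V$ with $x(n)\in\varphi(n)\subseteq A_n$ and $|\varphi(n)|\le2^n$ for all $n$.

\begin{prop}\label{prop:laver}
Let $W$ be a forcing extension of $V$ with the Laver property. If $f\in W$ is entire and $f(\CC^V)\subseteq\CC^V$, then $f$ is coded in $V$.
\end{prop}

\begin{proof}
Fix an integer $M\ge\|f\|_2$ and let $\mathcal B=\{g\in\Hol:\|g\|_2\le M\}$. For all $\varepsilon,\eta>0$ there is $\delta>0$ such that, if $g,g'\in\mathcal B$ and $\|g-g'\|_1\ge\varepsilon$, then $|g-g'|\le\delta$ holds only on a subset of the unit disc of area less than $\eta$. Otherwise Montel's theorem would give a non-zero holomorphic function on $\{|z|<2\}$ that vanishes on a set of positive area.

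In $V$, choose positive $\varepsilon_n\to0$ such that $\delta=2\varepsilon_{n+1}$ works for $\varepsilon=\varepsilon_n$ and $\eta=8^{-n}$, and choose finite $\varepsilon_{n+1}$-nets $A_n\subseteq\mathcal B$ for $\|\cdot\|_1$. They remain nets in $W$. So there is $\varphi\in V$ such that $\varphi(n)\subseteq A_n$ has size at most $2^n$ and contains a function within $\varepsilon_{n+1}$ of $f$. Since $\sum_n4^n8^{-n}<\pi$, there is $z\in\CC^V$ in the unit disc such that $|g(z)-g'(z)|>2\varepsilon_{n+1}$ whenever $g,g'\in\varphi(n)$ and $\|g-g'\|_1\ge\varepsilon_n$. As $f(z)\in V$, we can choose in $V$ a sequence of $g_n\in\varphi(n)$ with $|g_n(z)-f(z)|\le\varepsilon_{n+1}$. Then $\|g_n-f\|_1\le\varepsilon_n+\varepsilon_{n+1}$, so the Taylor series of $f$ belongs to $V$.
\end{proof}

\begin{cor}
There is no Wetzel family in the usual random, Sacks, Miller, Laver and Mathias models of $2^{\aleph_0}=\aleph_2$.
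\end{cor}

\begin{proof}
In the random model $\mathfrak d=\aleph_1$. The others are countable support iterations of length $\omega_2$ over a model of $\CH$, and they have the Laver property over every intermediate model $V[G_\alpha]$, see \cite[Chapters 6 and 7]{BJ}. If $\mathcal F$ were a Wetzel family, a closing-off argument would give $\alpha<\omega_2$ such that all $f\in\mathcal F$ map $\CC^{V[G_\alpha]}$ into itself. Then $|\mathcal F|\le\aleph_1$ by Proposition~\ref{prop:laver}, contradicting Proposition~\ref{prop:SW}.
\end{proof}

\section{Gaussian entire functions}\label{sec:gauss}

We treat maps into a set and isomorphisms simultaneously. In each of the two cases there is a field $\KK$, a Borel set $\XX\subseteq\Hol$, a space $Z$ of \emph{questions}, and an \emph{answer} $f[z]\in\KK$ for $f\in\XX$ and $z\in Z$. A pair $(z,y)\in Z\times\KK$ is called an \emph{entry}, and $d(z,y)$ is the set of questions that it settles.

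\begin{itemize}
\item In the \emph{complex case}, $\KK=Z=\CC$, the set $\XX$ consists of the non-constant entire functions, $f[z]=f(z)$ and $d(z,y)=\{z\}$.
\item In the \emph{real case}, $\KK=\RR$, $Z=\RR\times\{1,-1\}$, and $\XX$ consists of the entire $f$ with $f(\RR)\subseteq\RR$ and $\inf_\RR f'>0$. We let $f[(x,1)]=f(x)$ and $f[(x,-1)]=(f\rest\RR)^{-1}(x)$, and $d((x,\iota),y)=\{(x,\iota),(y,-\iota)\}$.
\end{itemize}
The questions $(x,-1)$ are called \emph{backward}, and all others \emph{forward}. In both cases $(f,z)\mapsto f[z]$ is continuous on $\XX\times Z$.

A \emph{record} is a finite set $s$ of entries for which the sets $d(z,y)$ are pairwise disjoint, and $d(s)$ is their union. A function $f$ \emph{obeys} $s$ if $f[z]=y$ for all $(z,y)\in s$. We identify a record of size $k$ with the $k$-tuples enumerating it. These form an open subset of $(Z\times\KK)^k$. For any other tuple $u$, the measure $\mu_u$ below is understood to be $0$.

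\begin{prop}\label{prop:measures}
There are finite Borel measures $\mu_s$ on $\XX$, for all records $s$, such that $\mu_\emptyset\ne0$ and, writing $m(s)=\mu_s(\XX)$,
\begin{enumerate}[label=\textup{(M\arabic*)}]
\item\label{M1} $\mu_s$-almost every $f$ obeys $s$,
\item\label{M2} $\mu_s=\int_\KK\mu_{s\cat(z,y)}\,dy$ for every $z\in Z\setminus d(s)$,
\item\label{M3} $s\mapsto\mu_s$ is weakly continuous on the records of any fixed size,
\item\label{M4} $m(t\cat u)>0$ implies $m(u)>0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $v_n(z)=z^ne^{-z^2}$ and choose $c_n>0$ with $\sum_nc_n(\|v_n\|_n+\sup_\RR|v_n'|)<1$. With independent standard $\KK$-valued Gaussian variables $g_n$, put
$$\Xi(z)=z+\sum_nc_ng_nv_n(z).$$
Almost surely this is an entire function. The variable $\sup_\RR|\Xi'-1|$ has finite moments of all orders and expectation less than $1$.

For distinct $x_1,\dots,x_k\in\KK$ the matrix $(v_n(x_i))_{n,i}$ has rank $k$. Hence the vector $(\Xi(x_i))_i$ has a positive density $\varrho(\bar x,\bar y)$, which is jointly continuous. By Gaussian regression, the conditional law of $\Xi$ given $(\Xi(x_i))_i=\bar y$ is the law of
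\begin{equation}\label{eq:reg}
\Xi+\sum_i(y_i-\Xi(x_i))\,\ell_i.
\end{equation}
Here $\ell_i$ is the linear combination of the functions $\sum_nc_n^2\,\overline{v_n(x_j)}\,v_n$, $j\le k$, that satisfies $\ell_i(x_j)=\delta_{ij}$. It depends continuously on $\bar x$, both in $\Hol$ and in the seminorm $\sup_\RR|\ell'|$. Let $\gamma_{\bar x,\bar y}$ be $\varrho(\bar x,\bar y)$ times the law of \eqref{eq:reg}. Conditioning on one more value gives
\begin{equation}\label{eq:dis}
\gamma_{\bar x,\bar y}=\int_\KK\gamma_{\bar x\cat x,\bar y\cat y}\,dy\qquad\text{for }x\notin\{x_1,\dots,x_k\}.
\end{equation}

A record $s$ prescribes points $(x_i,y_i)$ of the graph of a function, with distinct $x_i$. In the complex case let $\mu_s=\gamma_{\bar x,\bar y}$, noting that the constant functions form a null set. In the real case let $I$ be the set of indices of the backward entries, let $w(f)=\max(0,\min(1,\inf_\RR f'))$, and put
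\begin{equation}\label{eq:mu}
d\mu_s(f)=w(f)\prod_{i\in I}f'(x_i)\,d\gamma_{\bar x,\bar y}(f).
\end{equation}
We have $\mu_\emptyset\neq0$, because $\sup_\RR|\Xi'-1|<1$ with positive probability. Property \ref{M1} is clear, \ref{M3} follows from \eqref{eq:reg} by dominated convergence, and \ref{M2} for forward questions follows from \eqref{eq:dis}.

For backward questions, \ref{M2} is an instance of the Kac--Rice formula, which we verify. For $x\notin\{x_1,\dots,x_k\}$ and any $y\in\RR$, let $\mu^{x,y}$ be given by \eqref{eq:mu} with the additional backward point $(x,y)$. Let $\varphi$ be bounded and continuous on $\XX$, and let $\psi$ and $\vartheta$ be continuous with compact support in $\RR$ and in $\RR\setminus\{x_1,\dots,x_k\}$ respectively. By \eqref{eq:dis} and a change of variables,
\begin{align*}
\int\psi(y)\int\vartheta(x)\int\varphi\,d\mu^{x,y}\,dx\,dy
&=\int\varphi(f)\int\vartheta(x)\psi(f(x))f'(x)\,dx\,d\mu_s(f)\\
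&=\int\psi(y)\int\varphi(f)\vartheta(f^{-1}(y))\,d\mu_s(f)\,dy.
\end{align*}
The factors of $\psi(y)$ in the first and last expression are continuous in $y$, so they agree for every $y$. If $y\notin\{y_1,\dots,y_k\}$, then $f^{-1}(y)\notin\{x_1,\dots,x_k\}$ for each $f$ obeying $s$. Letting $\vartheta$ increase to $1$ off the points $x_i$, we obtain $\mu_s=\int\mu^{x,y}\,dx$.

Finally, \ref{M2} and \ref{M3} show that removing one entry preserves positivity of $m$. This gives \ref{M4}.
\end{proof}

We write $\bar\mu_s=\mu_s\times\nu$. The second factor will describe a real that is random over the generic extension.

\section{Universal sets without Cohen reals}\label{sec:main}

\subsection{Tests and domination}

\begin{definition}
A \emph{test} with $n\ge0$ questions consists of Borel maps $\zeta_i\colon[0,1]\times2^\omega\times\KK^i\to Z$, for $i<n$, and a bounded Borel map $h\colon[0,1]\times2^\omega\times\KK^n\to\RR$. It is run on $(f,r)\in\XX\times2^\omega$ with \emph{seed} $\theta\in[0,1]$ by putting
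$$z_i=\zeta_i(\theta,r,y_0,\dots,y_{i-1}),\qquad y_i=f[z_i].$$
We call $(\theta,r,\bar y)$ the \emph{transcript} of the run. The \emph{value} of the test is the bounded Borel function
$$H(f,r)=\int_0^1h(\theta,r,\bar y)\,d\theta,$$
and we use the same letter for a test and its value.

For a record $t$, let $\tau_t$ be the distribution of the transcript under $d\theta\,d\bar\mu_t$. A question $z$ is an \emph{atom} of $H$ if the transcripts in which $z$ is asked have positive $\tau_\emptyset$-measure. The test \emph{avoids} $S\subseteq Z$ if it has no atom in $S$, and it is \emph{diffuse} if it has no atom at all. It is \emph{plain} if the maps $\zeta_i$ and $h$ do not depend on $r$.
\end{definition}

A test has only countably many atoms. Seeds may as well be drawn from any standard probability space. In particular $\int H(f,r)\,d\nu(r)$ is a plain test with the same atoms as $H$. Running two tests in succession with independent seeds shows that the tests avoiding $S$ form an algebra containing the constants. By the Weierstrass approximation theorem, the uniform closure $\mathcal T_S$ of this algebra is closed under composition with continuous real functions. For example, it is closed under $J\mapsto J^+=\max(J,0)$.

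\begin{lemma}\label{lem:density}
Let $H$ be a test.
\begin{enumerate}
\item If $H$ avoids $d(t)$, then $\tau_t$ is absolutely continuous with respect to $\tau_\emptyset$.
\item If $H$ is diffuse, then $t\mapsto\int H\,d\bar\mu_t$ is continuous on the records of any fixed size.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $u_i=\langle(z_j,y_j):j<i\rangle$, which is a function of $(\theta,r,y_0,\dots,y_{i-1})$. We may assume that, for all $f$ and $r$, we have $z_i\notin d(u_i)$ for almost every seed. Indeed, if the question that is due lies in $d(u_i)$, then its answer can be read off $u_i$, and we ask instead a question drawn independently from an atomless distribution. This preserves the value and creates no atom, and the old transcript is a Borel function of the new one.

Suppose that $H$ avoids $d(t)$. We claim that for $i\le n$ the joint distribution of $(\theta,r,y_0,\dots,y_{i-1},f)$ under $d\theta\,d\bar\mu_t$ is
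$$d\theta\,d\nu(r)\,dy_0\cdots dy_{i-1}\,d\mu_{t\cat u_i}(f).$$
To pass from $i$ to $i+1$ by \ref{M1} and \ref{M2}, we need that $z_i\notin d(t)\cup d(u_i)$ almost everywhere on the set where $m(t\cat u_i)>0$. For $d(u_i)$ this has just been arranged, so the claim holds for $t=\emptyset$. As $H$ avoids $d(t)$, it follows that $z_i\notin d(t)$ almost everywhere on the set where $m(u_i)>0$. By \ref{M4} this suffices.

Thus $\tau_t$ has density $m(t\cat u_n)$, and (1) follows from \ref{M4}. For (2), let $t_k\to t$. By \ref{M3}, $m$ is lower semicontinuous on all tuples, so $m(t\cat u_n)\le\liminf_km(t_k\cat u_n)$ pointwise. Moreover the integrals $m(t_k)$ of these densities converge to $m(t)$. Therefore the densities converge in $L^1$, and $\int h\,d\tau_{t_k}\to\int h\,d\tau_t$.
\end{proof}

\begin{definition}
A \emph{state} is a pair $(s,F)$, where $s$ is a record and $F\subseteq\XX\times2^\omega$ is Borel. It is \emph{positive} if $\bar\mu_s(F)>0$. A property holds \emph{a.e.\ on} $(s,F)$ if it holds at $\bar\mu_s$-almost every point of $F$. For $E\subseteq\XX$ we abbreviate $(s,E\times2^\omega)$ by $(s,E)$.

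A family $\mathcal A$ of states \emph{$S$-dominates} $(s,F)$ if every test avoiding $S$ that is $\le0$ a.e.\ on each member of $\mathcal A$ is also $\le0$ a.e.\ on $(s,F)$.
\end{definition}

Domination becomes weaker as $S$ grows, and $Z$-domination refers to diffuse tests. Members of $\mathcal A$ that are not positive are irrelevant, and a family dominating a positive state has a positive member.

Each $J\in\mathcal T_S$ is a uniform limit from below of tests avoiding $S$, so the defining property extends to $\mathcal T_S$. If it fails for $H$, approximate $H^+$ from below and rescale. This gives a test $H'$ avoiding $S$, with $|h'|\le1$, such that
$$H'\le0\text{ a.e.\ on each member of }\mathcal A\qquad\text{and}\qquad\int_FH'\,d\bar\mu_s>0.$$
We say that such a test \emph{separates} $(s,F)$ from $\mathcal A$.

We will have to choose tests in a Borel way. Fix $n$. With respect to any given finite Borel measure, each map $\zeta_i$ or $h$ is the almost everywhere limit of a sequence from a fixed countable set of Borel step functions. Code such sequences by $e\in\omega^\omega$, using a default value where there is no limit. This yields tests $H_e$ with $n$ questions whose data are jointly Borel in $e$ and the other arguments, and whose outputs lie in $[-1,1]$. Every test $H$ with $n$ questions and $|h|\le1$ agrees with some $H_e$ on $\tau_\emptyset$-almost all of its transcripts. Then $H$ and $H_e$ have the same atoms. By Lemma~\ref{lem:density}(1), they also have the same values $\bar\mu_t$-almost everywhere whenever they avoid $d(t)$. So if $S$ contains $d(t)$ for all records involved, separating tests may be taken of the form $H_e$. When $\mathcal A$ and $S$ are countable, the statement ``$H_e$ avoids $S$ and separates $(s,F)$ from $\mathcal A$'' is Borel, jointly in $e$ and in any parameter on which the data depend in a Borel way.

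\subsection{Tools for the fusion argument}

\begin{lemma}\label{lem:fibres}
Let $S$ be countable and contain $d(s)$ and all $d(s_k)$. Suppose that $\{(s_k,F_k):k\in\omega\}$ $S$-dominates $(s,F)$.
\begin{enumerate}
\item Let $z\in Z\setminus S$. For almost every $y\in\KK$, the family $\{(s_k\cat(z,y),F_k):k\in\omega\}$ $(S\cup d(z,y))$-dominates $(s\cat(z,y),F)$.
\item For almost every $r\in2^\omega$, the family $\{(s_k,F_k^r):k\in\omega\}$ $S$-dominates $(s,F^r)$, where $F^r=\{f:(f,r)\in F\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Ignore the countably many $y$ for which $d(z,y)$ meets $S$. If the assertion fails, then by \ref{D1} there are $n$, a non-null Borel set $D\subseteq\KK$ and a Borel map $y\mapsto e(y)$ on $D$ such that the $n$-question test $H_{e(y)}$ avoids $S\cup d(z,y)$ and separates the states belonging to $y$. Consider
$$H(f,r)=1_D(f[z])\,H_{e(f[z])}(f,r).$$
This is a test: ask $z$, then run $H_{e(y)}$ if the answer $y$ is in $D$, and otherwise keep asking $z$ and output $0$. It avoids $S$, by \ref{M2} for the empty record and Lemma~\ref{lem:density}(1) for $t=\{(z,y)\}$. By \ref{M1} and \ref{M2} for $s$ and the $s_k$, it separates $(s,F)$ from the states $(s_k,F_k)$. This is a contradiction.

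(2) If this fails, choose $D\subseteq2^\omega$ and $r\mapsto e(r)$ in the same way. By Fubini's theorem, the test $1_D(r)\int H_{e(r)}(f,r')\,d\nu(r')$ avoids $S$ and separates $(s,F)$ from the states $(s_k,F_k)$.
\end{proof}

The next proposition is the source of properness.

\begin{prop}\label{prop:countable}
Suppose that a family $\mathcal A$ of states $Z$-dominates $(s,F)$. Then there are countable sets $\mathcal A_0\subseteq\mathcal A$ and $S\subseteq Z$ such that $\mathcal A_0$ $S$-dominates $(s,F)$.
\end{prop}

\begin{proof}
We first find a countable $\mathcal A_0$ that $Z$-dominates $(s,F)$. Consider the coordinates $r(i)$ and the averages of $\min(1,|f(x)-a|)$ over $x$ in a rational ball of $\KK$, for rational $a\in\KK$. These are diffuse tests that distinguish the points of $\XX\times2^\omega$, so they generate its Borel sets. The unital algebra $\Psi$ that they generate over the rationals is therefore a countable set of diffuse tests that is dense in $L^1$ of every finite Borel measure.

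Let $U$ be a basic open subset of some $(Z\times\KK)^k$, let $\psi\in\Psi$ and let $\varepsilon>0$ be rational. If there are $(t,F_0)\in\mathcal A$ and a Borel set $F_1\subseteq F_0$ with
\begin{equation}\label{eq:approx}
t\in U\qquad\text{and}\qquad\int|1_{F_1}-\psi|\,d\bar\mu_t<\varepsilon,
\end{equation}
put one such state into $\mathcal A_0$.

Suppose that a diffuse test $H$, with $|H|\le1$, is not $\le0$ a.e.\ on $(s,F)$. Then there are $(t,F_0)\in\mathcal A$, $F_1\subseteq F_0$ and a rational $\varepsilon>0$ with $\int_{F_1}H\,d\bar\mu_t>2\varepsilon$. Choose $\psi$ as in \eqref{eq:approx}, so that $\int\psi H\,d\bar\mu_t>\varepsilon$. By Lemma~\ref{lem:density}(2), this inequality holds for all records in a basic neighbourhood $U$ of $t$. If $(t',F_0')$ and $F_1'$ were chosen for $(U,\psi,\varepsilon)$, then $\int_{F_1'}H\,d\bar\mu_{t'}>0$. Hence $\mathcal A_0$ $Z$-dominates $(s,F)$.

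Now suppose that no countable $S$ works for $\mathcal A_0$. Let $S_0$ be the union of $d(s)$ and the sets $d(t)$ for records $t$ occurring in $\mathcal A_0$. By recursion we find $\aleph_1$ tests that avoid $S_0$, separate $(s,F)$ from $\mathcal A_0$, and have pairwise disjoint sets of atoms. We may assume that all have $n$ questions and are of the form $H_{e_\alpha}$, $\alpha<\omega_1$.

Let $X$ be the Borel set of all $e$ such that $H_e$ avoids $S_0$ and separates $(s,F)$ from $\mathcal A_0$. No such test is diffuse, so in particular the $e_\alpha$ are distinct. By \ref{D2} there are Borel maps $a_i\colon X\to Z$ such that $\{a_i(e):i\in\omega\}$ is the set of atoms of $H_e$. By \ref{D3} we may assume that $X$ is Polish and the $a_i$ are continuous. Take a non-empty subset of $\{e_\alpha:\alpha<\omega_1\}$ without isolated points, and let $X'$ be its closure. Each of the closed relations $a_i(e)=a_j(e')$ misses the pairs $(e_\alpha,e_\beta)$ with $\alpha\ne\beta$, and is therefore nowhere dense in $X'\times X'$. By \ref{D4} there is a Cantor set $P\subseteq X'$ such that the tests $H_e$, $e\in P$, have pairwise disjoint sets of atoms.

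Let $\rho$ be an atomless probability measure on $P$. Then $\int H_e\,d\rho(e)$ is a test, with $e$ as part of the seed. It is diffuse, since each question is an atom of $H_e$ for at most one $e\in P$. By Fubini's theorem it separates $(s,F)$ from $\mathcal A_0$, contradicting the first part of the proof.
\end{proof}

\begin{lemma}\label{lem:usc}
Let $H$ be a plain diffuse test, $s$ a record and $\varepsilon>0$. There is a plain diffuse test $H'\le H$ that is upper semicontinuous on $\XX$ and satisfies $\int(H-H')\,d\mu_s<\varepsilon$.
\end{lemma}

\begin{proof}
By Luzin's theorem there is a compact set $L$ of transcripts $(\theta,\bar y)$, whose complement has arbitrarily small $\tau_s$-measure, on which $h$ and all $\zeta_i$ are continuous. Keep the questions, and let $h'$ equal $h$ on $L$ and $\inf h$ elsewhere. Only semicontinuity needs an argument.

Fix $\theta$, and suppose that $f_k\to f$ and that the transcripts of the $f_k$ lie in $L$. Let $(\theta,\bar y)\in L$ be any limit point of these transcripts. By continuity, $y_i=f[\zeta_i(\theta,y_0,\dots,y_{i-1})]$ for all $i$, so $(\theta,\bar y)$ is the transcript of $f$. It follows that, for each seed, the output $h'$ is an upper semicontinuous function of $f$. By Fatou's lemma, so is $H'$.
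\end{proof}

\subsection{Adding entire functions}

In the complex case, fix $Y\subseteq\CC$ of full outer measure. Put $Z_0=\CC$ and call the entries in $\CC\times Y$ \emph{admissible}. In the real case, fix $A,B\subseteq\RR$ of full outer measure. Put $Z_0=(A\times\{1\})\cup(B\times\{-1\})$ and call the entries $((a,1),b)$ and $((b,-1),a)$ \emph{admissible}, for $a\in A$ and $b\in B$.

A record is admissible if its entries are, and then $d(s)\subseteq Z_0$. For each $z\in Z_0$, the set of $y$ such that $(z,y)$ is admissible has full outer measure. We also fix a compact set $K\subseteq\XX$ with $\mu_\emptyset(K)>0$.

\begin{definition}\label{def:Q}
A condition $p\in\QQ$ consists of a non-empty tree $T\subseteq\omega^{<\omega}$, a countable set $S\subseteq Z$ with $S\cap Z_0$ dense in $Z$, and positive states $(s_\eta,E_\eta)$, for $\eta\in T$, such that
\begin{enumerate}
\item $s_\eta$ is admissible, $E_\eta\subseteq K$, and $s_\eta\subseteq s_\xi$ whenever $\eta\subseteq\xi$,
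\item the state at each node is $S$-dominated by the states at its immediate successors,
\item $\bigcup_nd(s_{x\rest n})=S\cap Z_0$ for every infinite branch $x$ of $T$.
\end{enumerate}
We add a superscript $p$ where necessary, and put $\stem(p)=s^p_\emptyset$. We let $q\le p$ if there is a map $\pi\colon T^q\to T^p$ preserving proper extension such that $s^p_{\pi(\eta)}\subseteq s^q_\eta$ for all $\eta\in T^q$.
\end{definition}

This is a preorder of size at most $2^{\aleph_0}$. By (2), the trees have no terminal nodes. Note that $\pi$ need not preserve the root, and that $q\le p$ implies $\stem(p)\subseteq\stem(q)$. The part of $p$ at and above a node $\eta$, suitably reindexed, is a condition $p|\eta\le p$.

We will repeatedly modify the states on a tree in a way that preserves domination but makes some of them null. To \emph{prune} is then to remove every node whose state is not positive, together with all nodes above it. This preserves (2) at the remaining nodes.

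\begin{lemma}\label{lem:dense}
$\QQ$ is non-empty, and for every $z\in Z_0$ the conditions $q$ with $z\in d(\stem(q))$ are dense.
\end{lemma}

\begin{proof}
Let $s$ be admissible and $z\in Z_0\setminus d(s)$. Suppose that a test is positive on a non-null part of $(s,K)$. By \ref{M2}, the same holds for $(s\cat(z,y),K)$ for a non-null Borel set of $y$, and hence for some $y$ with $(z,y)$ admissible. So $(s,K)$ is $Z$-dominated by the positive states $(t,K)$ with $t\supseteq s$ admissible and $z\in d(t)$. This is trivially true for $z\in d(s)$ as well.

Take a countable $N\preccurlyeq H(\chi)$ containing the parameters, and enumerate $Z_0\cap N$ as $\langle z_n:n\in\omega\rangle$. Start with $(\emptyset,K)$ at the root. Obtain the successors of a node on level $n$ by applying Proposition~\ref{prop:countable}, inside $N$, to the above family for $z_n$. The result is a condition with $S=Z\cap N$.

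Now let $p\in\QQ$ and $z\in Z_0$. If $z\in S^p$, then some $p|\eta$ is as required. Otherwise, for almost every $y$, the set $d(z,y)$ misses $S^p$ and the conclusion of Lemma~\ref{lem:fibres}(1) holds at all nodes of $p$. By \ref{M2}, the state $(s_\emptyset\cat(z,y),E_\emptyset)$ is positive for a non-null Borel set of $y$. So we can choose $y$ with all these properties such that $(z,y)$ is admissible. Add $(z,y)$ to every record of $p$, add $d(z,y)$ to $S^p$, and prune.
\end{proof}

\begin{lemma}\label{lem:generic}
Let $G$ be $\QQ$-generic over $V$. In $V[G]$ the following hold.
\begin{enumerate}
\item There is a unique $f\in K$ obeying the stems of all conditions in $G$. In the complex case $f(\CC^V)\subseteq Y$, and in the real case $f(A)=B$.
\item For $p\in G$ there is a branch $x$ of $T^p$ with $p|(x\rest n)\in G$ for all $n$.
\item If $p\in G$, and $L\subseteq K$ is a closed set of $V$ containing all $E^p_\eta$, then $f\in L$.
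\end{enumerate}
\end{lemma}

\begin{proof}
(1) The stems are directed under inclusion, and each is obeyed by a non-empty closed subset of $K$. So $f$ exists by compactness. By Lemma~\ref{lem:dense}, the stems determine $f[z]$ for every $z\in Z_0$, and $(z,f[z])$ is admissible. The remaining assertions follow.

(2) Suppose that $\pi$ witnesses $q\le p$, and let $\xi\in T^q$ be different from the root. Then $\pi(\xi)$ extends an immediate successor $\eta$ of the root of $T^p$, and $q|\xi\le p|\eta$. So these conditions $p|\eta$ are predense below $p$. Apply this repeatedly.

(3) Take $x$ as in (2). By compactness, some $g\in L$ obeys all $s^p_{x\rest n}$. Clause (3) of Definition~\ref{def:Q} is absolute, so $f$ and $g$ give the same answers to a dense set of questions. Thus $f=g$.
\end{proof}

Let $\dot f$ name this function.

\begin{lemma}\label{lem:reflect}
Let $J$ be a uniform limit of plain diffuse tests. If $p\Vdash J(\dot f)\le0$, then $J\le0$ a.e.\ on $(s^p_\emptyset,E^p_\emptyset)$.
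\end{lemma}

\begin{proof}
Suppose not. By Lemma~\ref{lem:usc} there are $c>0$ and an upper semicontinuous plain diffuse test $H\le J$ such that $H>c$ on a non-null part of the state at the root. Replace every $E_\eta$ by $E_\eta\cap\{H>c\}$.

This preserves domination. Indeed, let $H_1$ avoid $S^p$ and be $\le0$ a.e.\ on the new states at the successors of $\eta$. Then $(H-c)^+H_1^+\in\mathcal T_{S^p}$ vanishes a.e.\ on the old states at these successors, and hence on the old state at $\eta$. So $H_1\le0$ a.e.\ on the new state at $\eta$.

After pruning we obtain $q\le p$. By Lemma~\ref{lem:generic}(3), it forces $\dot f$ into the closed set $K\cap\{H\ge c\}$. But $J\ge c$ on this set, a contradiction.
\end{proof}

\subsection{Properness and preservation of measure}

We prove both properties at once, by a fusion in $\QQ*\dot\BB$.

\begin{definition}
A positive state $(s,F)$ with $F\subseteq K\times2^\omega$ \emph{fits} $b=(p,\dot C)\in\QQ*\dot\BB$ if $s=\stem(p)$ and every diffuse test $H$ with $b\Vdash H(\dot f,\dot r)\le0$ is $\le0$ a.e.\ on $(s,F)$.
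\end{definition}

Bounded Borel functions of $r$ are diffuse tests without questions. So if $(s,F)$ fits $b$, then for every Borel set $D\subseteq2^\omega$,
\begin{equation}\label{eq:sections}
b\Vdash\dot r\in D\quad\text{implies}\quad\mu_s(F^r)=0\text{ for almost all }r\notin D.
\end{equation}

\begin{lemma}\label{lem:fit}
The conditions that some state fits are dense in $\QQ*\dot\BB$.
\end{lemma}

\begin{proof}
It suffices to consider $b=(p,\dot C)$ with $p\Vdash\nu(\dot C)\ge\delta$ for some rational $\delta>0$. Let $(s,E)$ be the state at the root of $p$. Let $\mathcal J$ be the set of $J\in\mathcal T_Z$ with $0\le J\le1$ and $b\Vdash J(\dot f,\dot r)=0$. It is closed under countable convex combinations. Hence there is $J\in\mathcal J$ for which $\{J>0\}$ is largest modulo $\bar\mu_s$-null sets. Put
$$F=(E\times2^\omega)\cap\{J=0\}.$$
If $H$ is diffuse and $b\Vdash H(\dot f,\dot r)\le0$, then $\min(1,H^+)\in\mathcal J$, and so $H\le0$ a.e.\ on $(s,F)$.

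It remains to see that $(s,F)$ is positive. For $k\in\omega$, the function
$$J_k(f)=\int\min(1,kJ(f,r))\,d\nu(r)$$
is a uniform limit of plain diffuse tests. The condition $p$ forces that $J(\dot f,\cdot)$ vanishes almost everywhere on $\dot C$, and thus that $J_k(\dot f)\le1-\delta$. By Lemma~\ref{lem:reflect}, $J_k\le1-\delta$ a.e.\ on $(s,E)$. Letting $k\to\infty$, we get $\bar\mu_s(F)\ge\delta\mu_s(E)>0$.
\end{proof}

\begin{lemma}\label{lem:step}
Let $b\in\QQ*\dot\BB$.
\begin{enumerate}
\item There are countably many states $(s,F)$, each fitting an extension of $b$, such that the sets $\{r:\mu_s(F^r)>0\}$ cover almost all of $\sh(b)$.
\item Suppose that $(s,F)$ fits $b$ and that $\mathcal D$ is a dense open set of extensions of $b$. Then for some countable $S$, the state $(s,F)$ is $S$-dominated by countably many states, each fitting a member of $\mathcal D$.
\end{enumerate}
\end{lemma}

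\begin{proof}
(1) Let $D$ be a countable union of such sets with the largest possible measure. If $\sh(b)\setminus D$ is not null, then some $b'\le b$ forces $\dot r\notin D$. By Lemma~\ref{lem:fit} we may assume that a state $(s,F)$ fits $b'$. The set $\{r:\mu_s(F^r)>0\}$ is non-null, and by \eqref{eq:sections} it is almost disjoint from $D$. This contradicts the choice of $D$.

(2) By Proposition~\ref{prop:countable}, it suffices to show that the family of all states fitting a member of $\mathcal D$ $Z$-dominates $(s,F)$. Let $H$ be a diffuse test that is not $\le0$ a.e.\ on $(s,F)$. Then $b$ does not force $H(\dot f,\dot r)\le0$. So there are $c>0$ and $b'\in\mathcal D$ with $b'\Vdash c-H(\dot f,\dot r)\le0$, and we may assume that some state fits $b'$. On this positive state, $H\ge c$ a.e.
\end{proof}

\begin{prop}\label{prop:proper}
$\QQ$ strongly preserves random reals. In particular, it is proper.
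\end{prop}

\begin{proof}
Let $N$ be a model, $b\in N\cap(\QQ*\dot\BB)$, and let $r\in\sh(b)$ be random over $N$. Enumerate $Z_0\cap N$ as $\langle z_n:n\in\omega\rangle$, and the dense open subsets of $\QQ*\dot\BB$ in $N$ as $\langle\mathcal D_n:n\in\omega\rangle$. For $\eta\in\omega^{<\omega}$ we choose $b_\eta=(p_\eta,\dot C_\eta)\in N$ and a state $(s_\eta,F_\eta)\in N$ that fits it.

By Lemma~\ref{lem:step}(1) in $N$, we can choose $b_\emptyset\le b$ and $(s_\emptyset,F_\emptyset)$ with $\mu_{s_\emptyset}(F_\emptyset^r)>0$. Suppose that $\eta$ has length $n$ and has been treated. Consider the set of $(p',\dot C')\le b_\eta$ in $\mathcal D_n$ such that $z_n\in d(\stem(p'))$ and such that $p'\le p_\eta$ has a witness whose range omits the root. This set lies in $N$ and is dense open below $b_\eta$. Apply Lemma~\ref{lem:step}(2) to it in $N$. We obtain a sequence in $N$ of conditions $b_{\eta\cat k}$ from this set, with witnesses $\pi_{\eta\cat k}$ and fitting states $(s_{\eta\cat k},F_{\eta\cat k})$, $k\in\omega$, that $S_\eta$-dominate $(s_\eta,F_\eta)$ for a countable $S_\eta\in N$. We may assume that $S_\eta$ contains all the sets $d(s_{\eta\cat k})$.

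The exceptional null set of Lemma~\ref{lem:fibres}(2) for these states can be taken in $N$, so it does not contain $r$. Hence, with $S=Z\cap N\supseteq S_\eta$, the state $(s_\eta,F^r_\eta)$ is $S$-dominated by the states $(s_{\eta\cat k},F^r_{\eta\cat k})$. Label $\omega^{<\omega}$ by the states $(s_\eta,F_\eta^r)$ and prune. All records lie in $N$, and each $z_n$ is settled on level $n+1$. So we obtain a condition $q\in\QQ$ with $S^q=S$.

We claim that $q|\eta\le p_\eta$ for every $\eta\in T^q$. For $\xi\supseteq\eta$, compose the chosen witnesses along the path from $\xi$ down to $\eta$, and let $\pi(\xi)\in T^{p_\eta}$ be the image of the root of $T^{p_\xi}$. The record of $p_\eta$ at $\pi(\xi)$ is contained in $\stem(p_\xi)=s_\xi$. Since $\pi_{\xi\cat k}$ omits the root, $\pi(\xi\cat k)$ properly extends $\pi(\xi)$. This proves the claim. In particular $q\le p_\emptyset$.

Let $G\ni q$ be generic. By Lemma~\ref{lem:generic}(2) and the claim, there is a branch $x$ of $T^q$ with $p_{x\rest n}\in G$ for all $n$. The sequence $\langle b_{x\rest n}:n\in\omega\rangle$ is decreasing and meets every $\mathcal D_n$. Suppose that $\eta\in T^q$ and $p_\eta\Vdash\dot C_\eta\subseteq[\sigma]$. Since $\mu_{s_\eta}(F^r_\eta)>0$ and $r$ is random over $N$, it follows from \eqref{eq:sections} that $r\in[\sigma]$. Now Lemma~\ref{lem:chain} shows that $q$ is as required in Definition~\ref{def:pres}.
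\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Assume $\GCH$. There is a proper forcing, preserving cardinals and cofinalities, that forces the following.
\begin{enumerate}
\item $2^{\aleph_0}=\aleph_2$, and $\RR^V$ and $\CC^V$ have full outer measure. Thus $\non(\mathcal N)=\cov(\mathcal M)=\aleph_1$ and there is no Cohen real over $V$.
\item A subset of $\CC$ is universal if and only if it has size $\aleph_1$ and full outer measure. In particular, there is a Wetzel family.
\item Every subset of $\CC$ of size $\aleph_1$, and hence every universal set, is meager.
\item For any $A,B\subseteq\RR$ of size $\aleph_1$ and full outer measure, there is an entire function $f$ with $f(\RR)=\RR$, $f'>0$ on $\RR$ and $f(A)=B$.
\end{enumerate}
\end{thm}

\begin{proof}
We use a countable support iteration of length $\omega_2$. Each iterand is an instance of $\QQ$, for a set $Y$ or a pair $(A,B)$ of full outer measure in the current model. By Propositions~\ref{prop:proper} and~\ref{prop:iteration}, the iteration strongly preserves random reals. So it is proper, and $\RR^V$ and $\CC^V$ have full outer measure in the extension. A Cohen real would make them null.

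The iterands have size at most the continuum. By the standard theory of proper iterations \cite[Chapter III]{PIF}, $\CH$ holds in all intermediate models, the iteration is $\aleph_2$-cc, and it forces $2^{\aleph_0}\le\aleph_2$. Moreover, every subset of $\CC$ of size $\aleph_1$ in the extension belongs to an intermediate model. If a subset of $\CC$ or $\RR$ of size $\aleph_1$ has full outer measure in the extension, then it does so in every intermediate model containing it. As $2^{\aleph_1}=\aleph_2$, the usual bookkeeping lets us treat each such set $Y$, and each such pair $(A,B)$, cofinally often.

Work in the extension. Lemma~\ref{lem:generic}(1) gives (4). It also shows that each $X\subseteq\CC$ of size at most $\aleph_1$ is mapped by a non-constant entire function $f$ into any given $Y$ of size $\aleph_1$ and full outer measure. Take for $Y$ the intersection of $\CC^V$ with a meager conull Borel set. Since $f$ is continuous and open, $X\subseteq f^{-1}(Y)$ is meager. This proves (3). It follows that $2^{\aleph_0}=\aleph_2$, which completes (1) and one direction of (2).

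Conversely, let $Y$ be universal, and let $f$ be a non-constant entire function with $f(\CC^V)\subseteq Y$. Let $D\subseteq\CC$ be a Borel set of positive measure. The function $f$ omits at most one value and maps null sets to null sets, so $f^{-1}(D)$ has positive measure and meets $\CC^V$. Thus $D$ meets $Y$. So $Y$ has full outer measure, and therefore size $\aleph_1$. A Wetzel family exists by Proposition~\ref{prop:SW}.
\end{proof}

Functions as in (4) preserve full outer measure. So in this model, the sets of reals of size $\aleph_1$ and full outer measure are exactly the images of $\RR^V$ under such functions.

\begin{cor}
Both parts of \cite[Question 8.2]{SW} have a negative answer: a universal set is consistent with $\non(\mathcal M)=2^{\aleph_0}=\aleph_2$.
\end{cor}

\begin{cor}
Assume that $\ZFC$ is consistent, and let $\mathfrak x$ be one of the ten cardinals of Cicho\'n's diagram. The theory $\ZFC+2^{\aleph_0}=\aleph_2+{}$``there is a Wetzel family'' proves $\mathfrak x=\aleph_2$ if and only if $\mathfrak x$ is $\mathfrak d$, $\operatorname{cof}(\mathcal M)$ or $\operatorname{cof}(\mathcal N)$. The same holds for universal sets in place of Wetzel families.
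\end{cor}

\begin{proof}
One direction is Theorem~\ref{thm:d}, together with Proposition~\ref{prop:SW}. Each of the other seven cardinals is at most $\non(\mathcal M)$ or at most $\non(\mathcal N)$. The models of \cite[Theorem 7.1]{SW} and of Theorem~\ref{thm:main} both contain a universal set and satisfy $2^{\aleph_0}=\aleph_2$. In the first, $\CC^V$ is non-meager, so $\non(\mathcal M)=\aleph_1$. In the second, $\non(\mathcal N)=\aleph_1$.
\end{proof}

\section{Open questions}

The forcing of \cite[Section 7]{SW} makes the ground model numbers null, and our iteration makes them meager.

\begin{quest}
Is a Wetzel family consistent with $\non(\mathcal M)=\non(\mathcal N)=\aleph_1$ and $2^{\aleph_0}=\aleph_2$?
\end{quest}

\begin{quest}
Does $\add(\mathcal M)=2^{\aleph_0}>\aleph_1$ rule out universal sets?
\end{quest}

\begin{quest}
Can there be a Wetzel family when $\cov(\mathcal M)<2^{\aleph_0}=\aleph_3$? When $\mathfrak d<2^{\aleph_0}=\aleph_{\omega+1}$?
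\end{quest}

\end{document}
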